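\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$\par\vskip12pt}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Sharp Singular Value Inequalities for Heinz Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\textit{Abstract: }
We show that the singular values of the Heinz mean $(A^\nu B^{1-\nu}+A^{1-\nu}B^\nu)/2$ are always bounded by those of the power mean $((A^p+B^p)/2)^{1/p}$ if and only if $p\ge\max\{1/2,|1-2\nu|\}$. This strengthens a theorem of Audenaert and contains one of Drury. We also prove X.\ Zhan's two-parameter conjecture on Heinz and Heron means, and find the exact range of parameters in which his inequality holds.

\section{Introduction}
For positive semidefinite (PSD) matrices $A,B$ and $0\le\nu\le1$, the Heinz mean
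\[
H_\nu(A,B)=(A^\nu B^{1-\nu}+A^{1-\nu}B^\nu)/2
\]
equals $(A+B)/2$ at $\nu=0,1$ and $A^{1/2}B^{1/2}$ at $\nu=1/2$. By a result of Bhatia and Davis \cite{bd}, the arithmetic mean dominates it in every unitarily invariant norm. Audenaert \cite{aud}, answering a question of Zhan \cite{zhanconj}, showed that this holds for each singular value separately:
\begin{equation}\label{eq:aud}
\sigma_j(H_\nu(A,B))\le\sigma_j((A+B)/2).
\end{equation}
The cases $\nu=1/2$ and $\nu=1/4$ go back to Bhatia and Kittaneh \cite{bk90} and to Tao \cite{tao}. Extensions based on matrix monotone functions are surveyed in \cite{ffsz}.

Better bounds are known at three values of $\nu$. They can be expressed through the power means
\[
M_p(A,B)=\left(\frac{A^p+B^p}{2}\right)^{1/p},\qquad p>0.
\]
The arithmetic mean $M_1$ in \eqref{eq:aud} may be replaced by the smaller matrix $M_{1/2}$ when $\nu=1/4$ or $3/4$ (Bhatia and Kittaneh \cite{bk00}), and when $\nu=1/2$ (Drury \cite{drury}, solving a problem from \cite{bk00}; see also \cite{lin}). Our first result gives the best exponent for every $\nu$:
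\begin{equation}\label{eq:main}
\sigma_j(H_\nu(A,B))\le\sigma_j(M_p(A,B))
\end{equation}
holds for all $A,B\ge0$ and all $j$ exactly when $p\ge\max\{1/2,|1-2\nu|\}$. This improves \eqref{eq:aud} for each $0<\nu<1$, and the ratio of the old bound to the new one can be arbitrarily large.

Zhan's question was in fact broader than \eqref{eq:aud}. Following his norm inequality in \cite{zhannorm}, he conjectured \cite{zhanconj} that
\begin{equation}\label{eq:zhan}
(2+t)\,\sigma_j(A^rB^{2-r}+A^{2-r}B^r)\le2\,\sigma_j(A^2+tAB+B^2)
\end{equation}
for $1/2\le r\le3/2$ and $-2<t\le2$. Inequality \eqref{eq:aud} is the case $t=0$, for all $0\le r\le2$. Dumitru, Levanger and Visinescu \cite{dlv} deduced the cases $r=1/2,1,3/2$ from the results of \cite{bk00,drury} just quoted. To our knowledge the general case has remained open. Our second result is that, for $0\le r\le2$ and $t>-2$, inequality \eqref{eq:zhan} holds for all $A,B\ge0$ and all $j$ if and only if
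\begin{equation}\label{eq:range}
(2+t)\cosh^2((1-r)\theta)\le2t\cosh\theta+(2-t)\cosh^2\theta\quad\text{for all real }\theta.
\end{equation}
This region contains the whole of the conjectured one.

Both results come from one statement about how many singular values can exceed a given threshold (Section 3). It reduces the upper bounds to inequalities in one real variable, and examples of order two and three show that nothing is lost in the reduction (Sections 4 and 5).

\bigskip

\textit{Remark:} For scalars, Bhatia \cite{bhat} proved \eqref{eq:zhan} whenever $(2+t)(1-r)^2\le2$. We shall see that the same condition is the correct one for matrices when $|1-r|\ge\sqrt3/2$. For $1/2<|1-r|<\sqrt3/2$ it is not sufficient, even together with $t\le2$.

\section{Preliminaries}
Throughout, $A$ and $B$ are complex $n\times n$ matrices and $1\le j\le n$. We write $\sigma_j(X)$ for the $j$th largest singular value of $X$ and, if $X$ is Hermitian, $\lambda_j(X)$ for its $j$th largest eigenvalue. The relation $X\le Y$ says that $Y-X$ is PSD, and $\re X=(X+X^*)/2$. We put $A^0=I$ for every $A\ge0$, and abbreviate
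\[
d=|1-2\nu|\in[0,1].
\]

We need the following standard facts; see, for example, \cite{bhatia}. If $X\le Y$, then $\lambda_j(X)\le\lambda_j(Y)$ (Weyl monotonicity). For Hermitian $X$ and invertible $T$, the matrices $X$ and $TXT^*$ have equally many positive eigenvalues (Sylvester's law of inertia). For rectangular $T$, the matrices $TT^*$ and $T^*T$ have the same non-zero eigenvalues, with multiplicity. For square $X$, the eigenvalues of
\[
\begin{pmatrix}0&X\\X^*&0\end{pmatrix}
\]
are the numbers $\pm\sigma_j(X)$, and $\lambda_j(\re X)\le\sigma_j(X)$ (the Fan--Hoffman inequality). Lastly, for $1/2\le p\le1$ the function $x\mapsto x^{1/p}$ is matrix convex, so that $M_p(A,B)\le(A+B)/2$.

\section{A threshold inequality for pairs of functions}
The functions in the following theorem need not be monotone in any sense. The use of a $2\times2$ block matrix, and the exchange of $TT^*$ for $T^*T$, are familiar from \cite{bk90,tao,aud}. The additional step is to fix a threshold, so that the unwanted diagonal blocks can be absorbed by a congruence.

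\begin{theorem}\label{th:count}
Let $A,B\ge0$, and let $f,g$ be non-negative functions defined on their spectra. Put
\[
H=\frac{f(A)g(B)+g(A)f(B)}{2},\qquad G=\frac{f^2+g^2-2}{1+fg}.
\]
If $\sigma_j(H)>1$, then $\lambda_j(G(A)+G(B))>0$.
\end{theorem}
\textit{Proof.}
Let $u=(f+g)/2$, $v=(f-g)/2$ and $w=1+fg$. Then
\[
H=u(A)u(B)-v(A)v(B),\qquad u^2-v^2-w=-1.
\]
In terms of the matrices
\[
U=\begin{pmatrix}u(A)\\u(B)\end{pmatrix},\qquad
V=\begin{pmatrix}v(A)\\v(B)\end{pmatrix},\qquad
W=\begin{pmatrix}w(A)&0\\0&w(B)\end{pmatrix},
\]
these two identities give
\[
\begin{pmatrix}-I&H\\H^*&-I\end{pmatrix}=UU^*-VV^*-W\le UU^*-W.
\]
The $j$th eigenvalue of the matrix on the left is $\sigma_j(H)-1>0$. Hence $UU^*-W$ has at least $j$ positive eigenvalues. As $W$ is positive definite, Sylvester's law shows that the same is true of $W^{-1/2}UU^*W^{-1/2}-I$. Therefore
\[
\lambda_j(U^*W^{-1}U)=\lambda_j(W^{-1/2}UU^*W^{-1/2})>1.
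\]
Since $4u^2/w=G+2$, we have $G(A)+G(B)=4(U^*W^{-1}U-I)$, and the claim follows.
\qed

To apply this to Heinz means, fix $\tau>0$ and take $f(a)=(a/\tau)^\nu$ and $g(a)=(a/\tau)^{1-\nu}$. Then $H=H_\nu(A,B)/\tau$ and $G(a)=G_d(a/\tau)$, where
\[
G_d(a)=\frac{a^{1+d}+a^{1-d}-2}{1+a},\qquad a\ge0.
\]
\begin{corollary}\label{cor:count}
Let $A,B\ge0$ and $0\le\nu\le1$. If $0<\tau<\sigma_j(H_\nu(A,B))$, then
\begin{equation}\label{eq:count}
\lambda_j\bigl(G_d(A/\tau)+G_d(B/\tau)\bigr)>0.
\end{equation}
\end{corollary}

\section{Application: Proof of (\ref{eq:main})}
\begin{theorem}\label{th:power}
Let $0\le\nu\le1$ and $p\ge\max\{1/2,|1-2\nu|\}$. Then, for all $A,B\ge0$ and $j=1,\ldots,n$,
\[
\sigma_j\left(\frac{A^\nu B^{1-\nu}+A^{1-\nu}B^\nu}{2}\right)\le
\lambda_j\left(\frac{A^p+B^p}{2}\right)^{1/p}.
\]
For each smaller $p>0$ the inequality fails for some real $2\times2$ matrices.
\end{theorem}
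\textit{Proof.}
We first show that
\begin{equation}\label{eq:scalar}
G_d(a)\le\frac{a^p-1}{p},\qquad a\ge0.
\end{equation}
By continuity we may take $a>0$. The left-hand side is non-decreasing in $d$, because $a^{1+d}+a^{1-d}=2a\cosh(d\log a)$. The right-hand side equals $\int_0^{\log a}e^{ps}\,ds$ and is non-decreasing in $p$. We may therefore replace both $d$ and $p$ by $q=\max\{1/2,d\}$. Now
\begin{align*}
&(1+a)(a^q-1)-q(a^{1+q}+a^{1-q}-2)\\
&\qquad=\bigl[(1-q)a^{1+q}+qa^q-a\bigr]
+q\left[\frac{1-q}{q}\,a^q+\frac{2q-1}{q}-a^{1-q}\right].
\end{align*}
As $1/2\le q\le1$, both brackets are non-negative by the weighted arithmetic-geometric mean inequality; for the first, note that $(1-q)(1+q)+q^2=1$. This proves \eqref{eq:scalar}.

Let $0<\tau<\sigma_j(H_\nu(A,B))$. Apply \eqref{eq:scalar} to $A/\tau$ and to $B/\tau$, and add. Corollary \ref{cor:count} and Weyl monotonicity give
\[
\lambda_j\bigl((A/\tau)^p+(B/\tau)^p-2I\bigr)>0,
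\]
that is, $\lambda_j(M_p(A,B))>\tau$. Since $\tau$ was arbitrary and $M_p(A,B)\ge0$, the inequality follows.

We turn to optimality. For $0<\eps<\pi/4$, let $P_\pm$ be the orthogonal projections onto the vectors $(\cos\eps,\pm\sin\eps)^T$. For $a>1$ put
\begin{equation}\label{eq:pair}
A_\eps=I+(a-1)P_+,\qquad B_\eps=I+(a-1)P_-.
\end{equation}
Because $(P_++P_-)/2=\diag(\cos^2\eps,\sin^2\eps)$, we have, as $\eps\to0$,
\begin{equation}\label{eq:Mexp}
\lambda_2(M_p(A_\eps,B_\eps))=\bigl(1+(a^p-1)\sin^2\eps\bigr)^{1/p}
=1+\frac{a^p-1}{p}\,\eps^2+O(\eps^4).
\end{equation}
With an eigenbasis of $A_\eps$ on the left and one of $B_\eps$ on the right, $H_\nu(A_\eps,B_\eps)$ takes the form
\[
\begin{pmatrix}a\cos2\eps&h\sin2\eps\\-h\sin2\eps&\cos2\eps\end{pmatrix},
\qquad h=\frac{a^\nu+a^{1-\nu}}{2}.
\]
The Frobenius norm and the determinant of this matrix show that
\[
\sigma_1-\sigma_2=(a-1)\cos2\eps,\qquad
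(\sigma_1+\sigma_2)^2=(a+1)^2\cos^22\eps+4h^2\sin^22\eps.
\]
Using $4h^2/(a+1)=G_d(a)+2$, we find
\begin{equation}\label{eq:Hexp}
\sigma_2(H_\nu(A_\eps,B_\eps))=\cos2\eps+\frac{h^2\sin^22\eps}{a+1}+O(\eps^4)
=1+G_d(a)\,\eps^2+O(\eps^4).
\end{equation}

Suppose that \eqref{eq:main} holds for all real $2\times2$ PSD matrices. Comparing \eqref{eq:Mexp} with \eqref{eq:Hexp} gives \eqref{eq:scalar} for all $a>1$. If $d>0$, then $G_d(a)/a^d\to1$ as $a\to\infty$, so $p\ge d$. It remains to show that $p\ge1/2$ when $d<1$. In that case $H_\nu(P_+,P_-)=P_+P_-$, and \eqref{eq:main} with $j=1$ reads $\cos2\eps\le(\cos\eps)^{2/p}$. The terms of order $\eps^2$ give $-2\le-1/p$, as required.
\qed

To measure the gain over \eqref{eq:aud} when $p<1$, take $\sin^2\eps=a^{-p}$ in \eqref{eq:pair} and let $a\to\infty$. Then $\lambda_2(M_p)\le2^{1/p}$, whereas $\lambda_2(M_1)=1+(a-1)a^{-p}$ tends to infinity.

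\bigskip

\textit{Remark:} The upper bound is not special to powers. Let $0\le\nu\le1/2$, and let $f,g$ be positive functions on $(0,\infty)$ such that $f(a)g(a)=a$ and both $a^{-\nu}f(a)$ and $a^{-\nu}g(a)$ are non-decreasing. With $z=a/\tau$, the numbers $f(a)/f(\tau)$ and $g(a)/g(\tau)$ have product $z$ and lie between $z^\nu$ and $z^{1-\nu}$. The sum of their squares is thus at most $z^{1+d}+z^{1-d}$. So Theorem \ref{th:count}, applied to $f/f(\tau)$ and $g/g(\tau)$, yields \eqref{eq:count} whenever $0<2\tau<\sigma_j(f(A)g(B)+g(A)f(B))$. By \eqref{eq:scalar},
\[
\sigma_j\bigl(f(A)g(B)+g(A)f(B)\bigr)\le2\,\sigma_j(M_p(A,B)),\qquad p=\max\{1/2,1-2\nu\},
\]
for positive definite $A,B$. In particular, \eqref{eq:aud} extends to every factorisation of the identity function into two positive non-decreasing functions.

\section{Application: The exact range of (\ref{eq:zhan})}
For $\alpha>0$ let
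\[
F_\alpha(A,B)=(1-\alpha)A^{1/2}B^{1/2}+\alpha\,\frac{A+B}{2}.
\]
For $\alpha\le1$ these are the Heron means of \cite{bhat}. With $\nu=r/2$ and $\alpha=2/(2+t)$, inequality \eqref{eq:zhan} says that $\sigma_j(H_\nu(A^2,B^2))\le\sigma_j(F_\alpha(A^2,B^2))$. Moreover $d=|1-r|$, and \eqref{eq:range} becomes condition (iii) below. The idea of bounding the right-hand side of \eqref{eq:zhan} from below by way of the real part is taken from \cite{dlv}. The theorem shows that this step does not shrink the range of parameters.

\begin{theorem}\label{th:heron}
For $0\le\nu\le1$ and $\alpha>0$, the following are equivalent:
\begin{itemize}
\item[(i)] $\sigma_j(H_\nu(A,B))\le\lambda_j(\re F_\alpha(A,B))$ for all $n$, all $A,B\ge0$ and all $j$;
\item[(ii)] $\sigma_j(H_\nu(A,B))\le\sigma_j(F_\alpha(A,B))$ for all $n$, all $A,B\ge0$ and all $j$;
\item[(iii)] $\cosh^2(d\theta)\le(2-2\alpha)\cosh\theta+(2\alpha-1)\cosh^2\theta$ for all real $\theta$.
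\end{itemize}
If (iii) fails, then (ii) fails for some real matrices of order at most three.
\end{theorem}
\textit{Proof.}
Put $\kappa=2\alpha-1$. For $x=e^\theta$ we have
\[
G_d(x^2)+2=\frac{2x\cosh^2(d\theta)}{\cosh\theta},\qquad (x-1)^2=2x(\cosh\theta-1).
\]
Hence (iii) is equivalent to
\begin{equation}\label{eq:quad}
G_d(x^2)\le2(x-1)+\kappa(x-1)^2,\qquad x\ge0.
\end{equation}
As (iii) is even in $\theta$ and is an equality at $\theta=0$, it already follows from \eqref{eq:quad} for $x>1$. Also, with $S=(A^{1/2}+B^{1/2})/2$ and $D=(A^{1/2}-B^{1/2})/2$,
\begin{equation}\label{eq:SD}
\re F_\alpha(A,B)=(1-\alpha)(S^2-D^2)+\alpha(S^2+D^2)=S^2+\kappa D^2.
\end{equation}

\textit{(iii) implies (i).} Letting $\theta\to\infty$ in (iii) shows that $\kappa\ge0$, so the matrix \eqref{eq:SD} is PSD. This matrix increases with $\kappa$, and (iii) always holds for $\kappa=1$. We may therefore assume that $0\le\kappa\le1$. Apply \eqref{eq:quad} to $A^{1/2}$ and to $B^{1/2}$, and add:
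\begin{align*}
G_d(A)+G_d(B)&\le4(S-I)+2\kappa\bigl((S-I)^2+D^2\bigr)\\
&\le4(S-I)+2(S-I)^2+2\kappa D^2\\
&=2\bigl(\re F_\alpha(A,B)-I\bigr).
\end{align*}
Use this with $A/\tau$ and $B/\tau$ in place of $A$ and $B$. Corollary \ref{cor:count} then shows that $\lambda_j(\re F_\alpha(A,B))>\tau$ whenever $0<\tau<\sigma_j(H_\nu(A,B))$, which proves (i).

\textit{(i) implies (ii).} This is the Fan--Hoffman inequality.

\textit{(ii) implies (iii).} We use (ii) only for real matrices of order at most three. If $d=1$, the scalars $A=1$, $B=0$ give $\alpha\ge1$, and (iii) follows. So let $0<\nu<1$.

Fix $x>1$, and let $A,B$ be the pair \eqref{eq:pair} with $a=x^2$. Write $H=H_\nu(A,B)$ and $F=F_\alpha(A,B)$. Here $S$ is diagonal with $S_{22}=1+(x-1)\sin^2\eps$, and $D^2=(x-1)^2\sin^2\eps\cos^2\eps\,I$. Since $F$ has real entries, \eqref{eq:SD} gives
\begin{equation}\label{eq:Fexp}
F_{22}=1+\bigl(2(x-1)+\kappa(x-1)^2\bigr)\eps^2+O(\eps^4).
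\end{equation}
Take $\eps$ so small that $F_{22}>0$ and $H$ is invertible. We claim that
\begin{equation}\label{eq:claim}
\sigma_2(H)\le F_{22}.
\end{equation}
In view of \eqref{eq:Hexp} and \eqref{eq:Fexp}, letting $\eps\to0$ in \eqref{eq:claim} gives \eqref{eq:quad} for $x>1$, and hence (iii).

To prove the claim we adjoin a large eigenvalue to both matrices. Fix $\rho>0$. For $L>\rho^2$ put $s=\rho L^{-1/2}$, $c=\sqrt{1-s^2}$ and
\[
Q=\begin{pmatrix}c&0&s\\0&1&0\\-s&0&c\end{pmatrix},\qquad
\tilde A=A\oplus L,\qquad \tilde B=Q(B\oplus L)Q^*.
\]
Let $\Delta=\diag(1,1,L^{-1/2})$ and $e=(1,0)^T$. For $0\le\mu\le1$, block multiplication gives
\[
\Delta\,\tilde A^\mu\tilde B^{1-\mu}Q\,\Delta=
\begin{pmatrix}
A^\mu\diag(c,1)B^{1-\mu}&\rho L^{-\mu}A^\mu e\\
-\rho L^{\mu-1}e^*B^{1-\mu}&c
\end{pmatrix}.
\]
As $L\to\infty$, the upper right block tends to zero unless $\mu=0$, and the lower left block tends to zero unless $\mu=1$. The exponents $\mu=0,1$ do not occur in $H_\nu$, while each has coefficient $\alpha/2$ in $F_\alpha$. Thus, with $\beta=\alpha\rho/2$,
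\begin{equation}\label{eq:limits}
\Delta\,H_\nu(\tilde A,\tilde B)Q\,\Delta\to\begin{pmatrix}H&0\\0&1\end{pmatrix},\qquad
\Delta\,F_\alpha(\tilde A,\tilde B)Q\,\Delta\to\begin{pmatrix}F&\beta e\\-\beta e^*&1\end{pmatrix}.
\end{equation}
The Schur complements of the entry $1$ in these limits are $H$ and $F+\beta^2ee^*$. The latter has determinant $\det F+\beta^2F_{22}$, so both are invertible if $\rho$ is large enough.

Suppose that $\Delta Z_L\Delta$ converges to such a limit, with invertible Schur complement $C$. The inverse of the limit has upper left block $C^{-1}$, and $\Delta\to\diag(1,1,0)$. Hence
\[
Z_L^{-1}=\Delta(\Delta Z_L\Delta)^{-1}\Delta\to C^{-1}\oplus0,
\]
and so $\sigma_3(Z_L)=1/\sigma_1(Z_L^{-1})\to\sigma_2(C)$. We apply this to both limits in \eqref{eq:limits}. Since $Q$ is unitary, (ii) for $\tilde A,\tilde B$ and $j=3$ yields
\[
\sigma_2(H)\le\sigma_2(F+\beta^2ee^*)=\frac{|\det F+\beta^2F_{22}|}{\sigma_1(F+\beta^2ee^*)}.
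\]
Now let $\rho\to\infty$. The denominator is $\beta^2+O(1)$, so the right-hand side tends to $F_{22}$. This proves \eqref{eq:claim}.
\qed

The right-hand side of (iii) is non-decreasing in $\alpha$. We have seen that (iii) holds for $\alpha=1$ and fails for $\alpha<1/2$. For each $d$, the admissible values of $\alpha$ therefore form a closed half-line $[\alpha_*(d),\infty)$, with $1/2\le\alpha_*(d)\le1$.

\begin{corollary}\label{cor:range}
For $0\le r\le2$ and $t>-2$, inequality \eqref{eq:zhan} holds for all $A,B\ge0$ of all orders and all $j$ if and only if $2/(2+t)\ge\alpha_*(|1-r|)$. Moreover,
\begin{itemize}
\item[(a)] $\alpha_*(d)=1/2$ for $0\le d\le1/2$;
\item[(b)] $\alpha_*(d)=d^2$ for $\sqrt3/2\le d\le1$;
\item[(c)] $\max\{1/2,d^2\}<\alpha_*(d)\le3/4$ for $1/2<d<\sqrt3/2$.
\end{itemize}
In particular, Zhan's conjecture is true: \eqref{eq:zhan} holds for $1/2\le r\le3/2$ and $-2<t\le2$. For no such $r$ can the bound $t\le2$ be relaxed.
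\end{corollary}
\textit{Proof.}
The first statement restates Theorem \ref{th:heron}, and the last two follow from (a).

For $\alpha=1/2$, condition (iii) reads $\cosh^2(d\theta)\le\cosh\theta$. This holds for $d\le1/2$, because $\cosh^2(\theta/2)=(1+\cosh\theta)/2$. It fails for $d>1/2$ and large $\theta$. This proves (a), and also that $\alpha_*(d)>1/2$ in (c).

In general, the right-hand side of (iii) minus its left-hand side is
\[
\sum_{k\ge1}c_k\,\frac{\theta^{2k}}{(2k)!},\qquad
c_k=2-2\alpha+\frac{4^k}{2}\,(2\alpha-1-d^{2k}).
\]
Since $c_1=2(\alpha-d^2)$, we always have $\alpha_*(d)\ge d^2$. Now set $d^2=\alpha$. Then $c_k$ is a concave function of $\alpha\in[0,1]$ that vanishes at $\alpha=1$. Its value at $\alpha=3/4$ is $(2+4^k-2\cdot3^k)/4$, which is zero for $k=1,2$ and positive for $k\ge3$. So all $c_k$ are non-negative when $3/4\le\alpha\le1$, and (b) follows.

If instead $\alpha=d^2<3/4$, then $c_1=0$ and $c_2=2(1-\alpha)(4\alpha-3)<0$. Thus (iii) fails for small $\theta\ne0$, and $\alpha_*(d)>d^2$. The upper bound in (c) follows from (b), because $\alpha_*$ is non-decreasing in $d$.
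\qed

\end{document}
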